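\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\est}{est}
\DeclareMathOperator{\outflow}{out}
\DeclareMathOperator{\inflow}{in}

\title{Simple Distributed Shortest Paths and Transshipment\\ via Minimum Labels and Star Contractions}
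\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that $(1+\eps)$-approximate shortest path trees and transshipment can be computed in $\eps^{-2}n^{o(1)}$ rounds of the Minor-Aggregation model. This is the main theorem of Zuzic, Goranci, Ye, Haeupler and Sun [SODA'22]. Our proof uses no earlier graph algorithm as a black box, and it lowers their $n^{o(1)}$ factor from $\exp(O(\log n\log\log n)^{3/4})$ to $\exp(O(\sqrt{\log n\log\log n}))$.

\medskip
Two observations account for the simplification. First, an $\ell_1$-oblivious routing can be read off from the process in which every node repeatedly adopts the smallest random label around it. Second, a flow can be rounded to a tree by random star contractions, without ever finding its cycles.
\end{abstract}

\section{Introduction}

The single-source shortest path problem (SSSP) is a basic test of what a network can compute about itself. Worst-case networks need about $\sqrt n$ rounds for it even when their hop-diameter is small, but many networks of interest admit much faster algorithms. Zuzic\textcircled{r}Goranci\textcircled{r}Ye\textcircled{r}Haeupler\textcircled{r}Sun~\cite{ZGYHS} gave the first $(1+\eps)$-approximation that adapts to the network. They introduced the \emph{Minor-Aggregation model}, in which a round contracts some edges and aggregates values over the resulting minor, and they solved both SSSP and transshipment in $\eps^{-2}n^{o(1)}$ such rounds. Their universal optimality results follow by simulating the model in CONGEST.

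\textbf{Our results.} We reprove their theorems on SSSP, transshipment and $\ell_1$-oblivious routing from first principles, with a smaller $n^{o(1)}$ factor. Polylogarithmic overhead has since been achieved by more involved methods~\cite{RGHZL}. We do not match it; our aim is a proof that can be checked in full in a few pages.

\textbf{Challenges.} The known approach has three stages: build a crude oblivious routing, boost it to a $(1+\eps)$-approximate flow, and round flows to a tree. Boosting has a short proof~\cite{Zuz}. The work lies in the other two stages.

The routing is built from low-diameter decompositions, and computing these already requires distances. In~\cite{ZGYHS} they come from the hierarchical contraction algorithm of Haeupler and Li~\cite{HL}. A second hierarchy is placed on top, with many independent samples per level and a concentration argument, and it is evaluated with a subtree-sum algorithm~\cite{DG}. In~\cite{RGHZL} the circularity is broken by a cycle of reductions between neighborhood covers, routing, transshipment and SSSP, repeated at each distance scale.

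Rounding is obstructed by directed cycles in an approximate flow. In~\cite{ZGYHS} this is handled by the recursive procedure of Li~\cite{Li}, whose analysis is cited, together with a new distributed cycle-finding algorithm. The deterministic rounding of~\cite{RGHZL} uses Eulerian orientations.

\textbf{Technical contribution.} Our routing uses a single hierarchy and computes no weighted distance. On each level the nodes are ranked at random, and every node repeatedly takes the lowest-ranked label it can see through a light edge or an earlier cluster. We record the partition by labels after \emph{every} step. A node changes its label only $O(\log n)$ times, so two adjacent nodes are separated by only $O(\log n)$ of the recorded partitions. This replaces both the decomposition algorithm and the concentration argument. The competitive ratio then follows from one linear recurrence, and the routes are the paths along which the labels traveled.

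Our rounding lets every node sample an outgoing edge of the flow, but contracts only the sampled edges that lead from a red node to a blue node in a random coloring. These form stars, so cycles play no role. Comparing a random walk with its loop erasure shows that a step at most doubles the error of the flow. The only tree computation left is to root a tree and find its depths, and the routing does that for us.

\textbf{Formal statements of our results.} Put $\Lambda:=\sqrt{\log n\log\log n}$. In all three theorems $G$ is a connected undirected graph with weights in $[1,n^{O(1)}]$, and $\eps\in(0,1]$. The algorithms are randomized. Their output is always correct, and the round bounds hold with high probability.

\begin{theorem}[Distributed SSSP]\label{thm:sssp}
Given a source $s$, one can compute in $\eps^{-2}2^{O(\Lambda)}$ Minor-Aggregation rounds a spanning tree $T$ with $\dist_T(v,s)\le(1+\eps)\dist_G(v,s)$ for all $v$. Each edge learns whether it belongs to $T$, and each node $v$ learns its parent edge and $\dist_T(v,s)$.
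\end{theorem}

\begin{theorem}[Distributed transshipment]\label{thm:ts}
Given a proper demand $d$, one can compute in $\eps^{-2}2^{O(\Lambda)}$ Minor-Aggregation rounds a flow $f$ that routes $d$ and a feasible potential $\phi$ with $\cost(f)\le(1+\eps)\,d^\top\phi$. In particular, both are $(1+\eps)$-approximately optimal.
\end{theorem}

\begin{theorem}[Distributed oblivious routing]\label{thm:routing}
A $2^{O(\Lambda)}$-approximate $\ell_1$-oblivious routing $R$ can be constructed in $2^{O(\Lambda)}$ Minor-Aggregation rounds. Afterwards, each product with $R$ or $R^\top$ takes $2^{O(\Lambda)}$ rounds.
\end{theorem}

\subsection{Related Work}

The closest work is~\cite{ZGYHS}. We keep its three stages and its idea of spreading demand, level by level, over the centers of many clusterings. Rozho\v n et al.~\cite{RGHZL} obtain polylogarithmic overhead and derandomize the algorithm, and Grunau, Kyng and Zuzic~\cite{GKZ} improve the dependence on $\eps$ for transshipment. Kyng, Probst Gutenberg and Rieder~\cite{KPR} give a simple analysis of an $O(\log n)$-approximate routing, but their construction calls an SSSP algorithm. Fox~\cite{Fox} gives a simple transshipment algorithm for the sequential setting.

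The labels a node goes through form Cohen's least-element list~\cite{Coh97}, and the bound on its length is hers. Clustering by a random order and a random radius is due to Calinescu, Karloff and Rabani~\cite{CKR}. It underlies the tree embedding of~\cite{FRT}, which Khan et al.~\cite{KKMPT} compute from least-element lists. Using the clusters of one scale as shortcuts for the next is familiar from hopsets~\cite{Coh00} and from~\cite{HL}.

Section~\ref{sec:ts} is not new. It is Sherman's boosting~\cite{She} in essentially the form given by Zuzic~\cite{Zuz}, and we prove it for completeness.

For rounding, sampling an outgoing edge and discarding certified nodes go back to Becker et al.~\cite{BFKL}. Contracting sampled edges, lengthening the others, and analyzing the result by a random walk is the method of Li~\cite{Li}; see also~\cite{ASZ}. We combine it with the standard random star contraction (used, for example, in~\cite{GH16}) and with Wilson's stacks~\cite{Wil}. The rule for merging several trees is from~\cite{HL}. What we have not found in earlier work is the hierarchy of Section~\ref{sec:routing} and the star step of Lemma~\ref{lem:star}.

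\section{Preliminaries}

\textbf{Graph notation.} Graphs $G=(V,E)$ are connected and undirected, with edge weights $w_e\in[1,n^a]$ for a constant $a\ge1$. Since we will work on minors, we allow parallel edges. The symbol $n$ always denotes the size of the original network, so every graph has at most $n$ nodes and $m\le n^2$ edges. We write $\one_v$ for the indicator vector of $v$. Each edge has a fixed orientation, $B$ is the matrix whose column for the edge $(u,v)$ is $\one_u-\one_v$, and $W$ is the diagonal matrix of weights.

\textbf{Flows and transshipment.} A demand $d\in\R^V$ is \emph{proper} if its entries sum to zero. A flow $f\in\R^E$ \emph{routes} $d$ if $Bf=d$, and $\cost(f):=\|Wf\|_1$. Transshipment asks for the least cost $\|d\|_{\rm OPT}$ of a flow that routes $d$. For a potential $\phi\in\R^V$ let $\Lip(\phi):=\max_{e=uv}|\phi(u)-\phi(v)|/w_e$, and call $\phi$ \emph{feasible} if $\Lip(\phi)\le1$. If $f$ routes $d$ and $\phi$ is feasible, then $d^\top\phi=f^\top B^\top\phi\le\cost(f)$.

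\textbf{Asymptotic notation.} Logarithms are binary, and $\tilde O$ hides factors polylogarithmic in $n$. With high probability (w.h.p.) means with probability $1-n^{-c}$ for a constant $c$ of our choice. Input numbers have $O(\log n)$ bits. We describe the algorithms in real arithmetic and check the word size in Appendix~\ref{sec:bits}.

\section{\texorpdfstring{$\ell_1$}{l1}-Oblivious Routing via Minimum Labels}\label{sec:routing}

This section constructs the routing and bounds its cost. The distributed implementation follows in Section~\ref{sec:eval}.

\subsection{Definition}

\begin{definition}
A matrix $R\in\R^{E\times V}$ is an \emph{$\alpha$-approximate $\ell_1$-oblivious routing} if, for every proper $d$, the flow $Rd$ routes $d$ and $\cost(Rd)\le\alpha\|d\|_{\rm OPT}$.
\end{definition}

It suffices to check the cost bound on single edges, in the form
\begin{equation}\label{eq:edge}
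\cost\big(R(\one_u-\one_v)\big)\le\alpha\,w_e\qquad\text{for every edge }e=uv.
\end{equation}
Indeed, if $f$ is optimal for $d$, then $Rd=\sum_{e=(u,v)}f_e\,R(\one_u-\one_v)$ costs at most $\alpha\cost(f)$.

\subsection{Construction}

\textbf{Choosing the constants.} Let $K=\Theta(\log n)$ be a power of two, with a sufficiently large constant, and set
\[
q:=2^{\lceil\Lambda\rceil},\qquad \rho:=2Kq,\qquad \Delta_i:=(2\rho)^i,\qquad L_0:=\lceil\log_q n^a\rceil,\qquad L:=2L_0+1.
\]
Then $\rho=2^{O(\Lambda)}$ and $L=O(\sqrt{\log n/\log\log n})$, so $(6K)^L=2^{O(\Lambda)}$ and $\Delta_L=n^{O(1)}$.

\textbf{The hierarchy.} We build families $\cH_0\subseteq\dots\subseteq\cH_L$ of \emph{hyperedges}. Each hyperedge is a node set that induces a connected subgraph of $G$, and repeated sets are kept as separate hyperedges. A \emph{chain} is a sequence of hyperedges in which consecutive ones intersect. It \emph{joins} the nodes of its first hyperedge to those of its last.

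\begin{algo}[Minimum-label hierarchy]\label{alg:labels}
Let $\cH_0$ consist of all single nodes and all edges of weight $\Delta_0=1$. For each level $i=1,\dots,L$:
\begin{enumerate}\itemsep0em
\item Draw a uniformly random ranking of $V$, and give each node the label $\ell_0(v):=v$.
\item For $k=1,\dots,\rho+1$, let $\ell_k(v)$ be the lowest-ranked label $\ell_{k-1}(u)$ among the nodes $u$ that share a hyperedge of $\cH_{i-1}$ with $v$.
\item If some node changed its label more than $K/2$ times, return to Step 1.
\item For $k=1,\dots,\rho$, keep the edges of $G$ whose endpoints have the same label $\ell_k$, and let $\cP_{i,k}$ be the partition of $V$ into the resulting components. We call these \emph{clusters}. The \emph{center} of a cluster is its node of smallest ID.
\item Obtain $\cH_i$ from $\cH_{i-1}$ by adding all these clusters and all edges of weight in $(\Delta_{i-1},\Delta_i]$.
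\end{enumerate}
\end{algo}

In Step 2, each hyperedge $S$ offers the best label it contains, taken from one node $u$ that depends only on $S$ and $k$. Each node $v$ accepts one best offer. Ties are broken by IDs. We call the accepted pair $(S,u)$ the \emph{witness} of $v$ at step $k$ of level $i$.

\textbf{Routing inside a hyperedge.} For every hyperedge $S$ and $v\in S$ we define a unit flow $g(S,v)$ from $v$ to an \emph{anchor} node that depends only on $S$. For a single node this flow is zero. For an edge $S=(u,v)$, the flow $g(S,u)$ is the unit flow along the edge, and $g(S,v)=0$. For a cluster we follow the witnesses back to the origin of the label. That is, $z_{i,0}(v):=0$ and
\begin{equation}\label{eq:z}
z_{i,k}(v):=g(S,v)-g(S,u)+z_{i,k-1}(u),\qquad g(C,v):=z_{i,k}(v)\quad\text{for }v\in C\in\cP_{i,k},
\end{equation}
where $(S,u)$ is the witness of $v$ at step $k$. By induction, $z_{i,k}(v)$ routes $\one_v-\one_{\ell_k(v)}$. So the anchor of a cluster is the common label of its nodes. Neither the anchor nor the flow has to stay inside the cluster. As $z_{i,k}(v)$ is a signed sum of at most $2\rho$ flows $g(S,\cdot)$ with $S\in\cH_{i-1}$, induction also gives
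\begin{equation}\label{eq:gcost}
\cost(g(S,v))\le\Delta_i\qquad\text{for all }v\in S\in\cH_i.
\end{equation}

\textbf{The routing.} On level $i$, a node splits its demand evenly among its $\rho$ centers. Formally, $y_L(v):=0$ and
\begin{equation}\label{eq:y}
y_{i-1}(v):=\frac1\rho\sum_{k=1}^{\rho}\Big(g(C_k,v)-g(C_k,c_k)+y_i(c_k)\Big),
\end{equation}
where $C_k=C_k(v)$ is the cluster of $v$ in $\cP_{i,k}$ and $c_k=c_k(v)$ is its center. We define $R$ by $R\one_v:=y_0(v)$.

\begin{theorem}\label{thm:approx}
The matrix $R$ is an $\alpha$-approximate $\ell_1$-oblivious routing for $\alpha:=16L\rho^2(6K)^L=2^{O(\Lambda)}$.
\end{theorem}

\textbf{Outline of the analysis.} Send one unit from each of two adjacent nodes. Each level is $2\rho$ times as expensive as the previous one, but all except a $K/\rho$ fraction of the two units meet and cancel. The factors of $\rho$ offset each other, and a level loses only $O(K)$.

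\subsection{Proving the approximation guarantee}

Fix a level $i$. Let $N_k(v)$ consist of $v$ and the nodes joined to it by a chain of at most $k$ hyperedges of $\cH_{i-1}$. Then $\ell_k(v)$ is the lowest-ranked node of $N_k(v)$.

\begin{lemma}[Few changes]\label{lem:changes}
W.h.p., Step 3 accepts the first ranking.
\end{lemma}
\begin{proof}
Fix $v$, and order $V$ so that every $N_k(v)$ is a prefix. This order does not depend on the ranking. The number of label changes at $v$ is at most the number $Z$ of nodes that rank below all their predecessors. The $j$th node does so with probability $1/j$, and these events are independent. Hence $\E[2^Z]\le\prod_{j\le n}(1+1/j)=n+1$ and $\Pr[Z>K/2]\le(n+1)2^{-K/2}$. Take a union bound over $v$.
\end{proof}

A partition \emph{splits} a set if no single cluster contains it.

\begin{lemma}[Few splits]\label{lem:splits}
Each $S\in\cH_{i-1}$ is split by at most $K$ of the partitions $\cP_{i,1},\dots,\cP_{i,\rho}$.
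\end{lemma}
\begin{proof}
Fix $u\in S$. By Step 3, we have $\ell_{k-1}(u)=\ell_{k+1}(u)$ for all but at most $K$ values of $k$. Every $v\in S$ satisfies $N_{k-1}(u)\subseteq N_k(v)\subseteq N_{k+1}(u)$, so for these $k$ the label $\ell_k$ is constant on $S$. Since $S$ is connected in $G$, it then lies in one cluster.
\end{proof}

\begin{lemma}[Top level]\label{lem:top}
Every partition $\cP_{L,k}$ equals $\{V\}$.
\end{lemma}
\begin{proof}
A chain of at most $q$ hyperedges of $\cH_{i-1}$ lies in one cluster of level $i$, because at most $qK<\rho$ partitions split any of its members. So each level shortens chains by a factor of $q$, rounded up. All edges belong to $\cH_{L_0}$, so there any two nodes are joined by a chain of length at most $n\le q^{L_0}$. Thus any two nodes share a hyperedge of $\cH_{2L_0}=\cH_{L-1}$, and on level $L$ all labels agree from the first step on.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
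Let $v^*$ be the node of smallest ID. By Lemma~\ref{lem:top} and downward induction in~\eqref{eq:y}, the flow $y_i(v)$ routes $\one_v-\one_{v^*}$ for all $i<L$. Hence $Rd$ routes every proper $d$.

To prove~\eqref{eq:edge}, fix an edge $e$ and let $j$ be the first index with $e\in\cH_j$. Then $w_e\ge\Delta_{j-1}$, so $\Delta_{j+1}\le4\rho^2w_e$. Define
\[
\beta_i:=\max\big\{\cost(y_i(u)-y_i(v)) : u,v\text{ share a hyperedge of }\cH_{\max(i,j)}\big\}.
\]
We have $\beta_L=0$, and we need $\beta_0\le\alpha w_e$.

Let $u,v\in S\in\cH_{\max(i-1,j)}$, and subtract~\eqref{eq:y} for $v$ from~\eqref{eq:y} for $u$. For each $k$, the four flows $g(\cdot,\cdot)$ cost at most $4\Delta_i$ in total, by~\eqref{eq:gcost}. The remaining term $y_i(c_k(u))-y_i(c_k(v))$ costs at most $3\beta_i$, since the chain $C_k(u),S,C_k(v)$ joins the two centers in $\cH_{\max(i,j)}$. If $i>j$, then $S\in\cH_{i-1}$, and by Lemma~\ref{lem:splits} this term vanishes for all but $K$ values of $k$. Therefore
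\[
\beta_{i-1}\le4\Delta_i+3\theta_i\beta_i,\qquad\text{where }\theta_i:=\begin{cases}1&\text{if }i\le j,\\ K/\rho&\text{if }i>j.\end{cases}
\]
For $i\le j+1$ we have $\Delta_i\theta_1\cdots\theta_{i-1}\le\Delta_{j+1}$, and for larger $i$ this product equals $\Delta_{j+1}(2K)^{i-1-j}$. Unrolling the recurrence gives
\[
\beta_0\le\sum_{i=1}^L4\cdot3^{i-1}\Delta_i\,\theta_1\cdots\theta_{i-1}\le4L(6K)^L\Delta_{j+1}\le\alpha w_e.\qedhere
\]
\end{proof}

\section{The Distributed Minor-Aggregation Model}\label{sec:model}

\begin{definition}[\cite{ZGYHS}]
Every node and every edge of $G$ is a processor with private memory. Nodes have unique IDs, and edges know the IDs of their endpoints. A round has three steps, and all values in it have $\tilde O(1)$ bits.
\begin{itemize}\itemsep0em
\item \textbf{Contraction.} Each edge decides whether to be contracted for this round. The components of the contracted edges are the \emph{supernodes}.
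\item \textbf{Consensus.} Each node supplies a value and learns an aggregate, such as the sum or the minimum, of the values in its supernode.
\item \textbf{Aggregation.} Each edge between two supernodes learns their two aggregates and sends a value to either side. The nodes of a supernode learn an aggregate of the values sent to it.
\end{itemize}
\end{definition}

\textbf{Distributed storage.} The entries of a node vector are kept by the nodes, and those of an edge vector by the edges. A round without contractions multiplies a vector by $B$ or $B^\top$. Contracting all edges gives global sums and minima in $O(1)$ rounds, so we may assume that everyone knows $n$ and the parameters.

\textbf{Operating on minors.} An algorithm for a minor of $G$ runs on $G$ with constant overhead. Deleted edges stay silent, and the edges that define the minor are contracted in every round. The member of smallest ID supplies the values and random bits of each node of the minor.

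\textbf{Simulation in CONGEST.} If part-wise aggregation takes $Q$ rounds on a network, then a Minor-Aggregation round takes $\tilde O(Q)$ CONGEST rounds~\cite{ZGYHS}. For hop-diameter $D$ one has $Q=\tilde O(\sqrt n+D)$ in general and $Q=\tilde O(D)$ on excluded-minor networks~\cite{GH16,GH21}. This simulation does not depend on the problem, and none of our proofs uses it. It turns Theorems~\ref{thm:sssp} and~\ref{thm:ts} into the CONGEST bounds of~\cite{ZGYHS} exactly as it does there.

\section{Distributed Computation of the \texorpdfstring{$\ell_1$}{l1}-Oblivious Routing}\label{sec:eval}

Each $\cH_i$ consists of single nodes, edges, and at most $L\rho$ partitions into connected clusters. A partition is stored as one bit per edge, and one consensus step serves all its clusters. So in $O(L\rho)$ rounds every hyperedge can aggregate values from its nodes, and every node can aggregate replies from its hyperedges. Call this an \emph{exchange}.

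\begin{proof}[Proof of Theorem~\ref{thm:routing}]
\emph{Construction.} One exchange computes the next labels and their witnesses. Each edge then compares the labels of its endpoints, and a consensus step elects the centers. By Lemma~\ref{lem:changes}, Algorithm~\ref{alg:labels} takes $O(L\rho)$ exchanges w.h.p. The flows $g$, $z$ and $y$ are never written down.

\emph{Computing $R^\top x$.} We need $(R^\top x)_v=x^\top y_0(v)$. The numbers $x^\top g(S,v)$, $x^\top z_{i,k}(v)$ and $x^\top y_i(v)$ obey the recurrences~\eqref{eq:z} and~\eqref{eq:y}. We keep each of them at $v$, except that an edge $S$ keeps its own two numbers $x^\top g(S,\cdot)$, which it knows from the start. Evaluate~\eqref{eq:z} in increasing order of $(i,k)$, and then~\eqref{eq:y} in decreasing order of $i$. Each step is one exchange, in which a hyperedge passes on a number from its witness node or its center.

\emph{Computing $Rd$.} We run the same steps backwards. Maintain $Rd$ as a linear combination of the symbols $y_i(v)$, $z_{i,k}(v)$ and $g(S,v)$, with the coefficients kept in the same places as above. Start from $\sum_vd_v\,y_0(v)$. Substitute~\eqref{eq:y} in increasing order of $i$, and then~\eqref{eq:z} in decreasing order of $(i,k)$.

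To eliminate $z_{i,k}(v)$, the node $v$ with witness $(S,u)$ adds its coefficient to that of $g(S,v)$ and also sends it to $S$. The hyperedge sums what it receives. This sum is subtracted from the coefficient of $g(S,u)$ and added to that of $z_{i,k-1}(u)$. This is one exchange, and $y_{i-1}(v)$ is eliminated in the same way through the centers. The only nonzero flows left at the end are the unit flows along edges, and their coefficients form $Rd$.

Each of the three tasks takes $O(L^2\rho^2)=2^{O(\Lambda)}$ rounds, and Theorem~\ref{thm:approx} gives the approximation ratio.
\end{proof}

\section{Distributed \texorpdfstring{$(1+\eps)$}{(1+eps)}-Transshipment}\label{sec:ts}

The routing also supplies potentials. For a proper demand $r$ let $\psi_r:=R^\top W\sign(Rr)$. Then
\begin{equation}\label{eq:psi}
r^\top\psi_r=\cost(Rr)\qquad\text{and}\qquad\Lip(\psi_r)\le\alpha.
\end{equation}
The identity is immediate. The inequality follows from~\eqref{eq:edge}, since $|\psi_r(u)-\psi_r(v)|\le\cost(R(\one_u-\one_v))$.

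In this section $e=(u,v)$ ranges over both orientations of all edges. Let $\chi_e$ be the unit flow along $e$, and let $\sigma_e(\phi):=(\phi(u)-\phi(v))/w_e$, so that $\Lip(\phi)=\max_e\sigma_e(\phi)$.

\begin{algo}[Testing a guess $t>0$ with accuracy $\delta\in(0,1)$]\label{alg:mwu}
Set $\phi:=0$ and $\eta:=\delta/(2\alpha^2)$. Repeat the following $\lceil8\alpha^2\delta^{-2}\ln(2m)\rceil$ times, and then return $\phi/\Lip(\phi)$.
\begin{enumerate}\itemsep0em
\item Let $p$ be the probability vector with $p_e\propto\exp(\sigma_e(\phi))$. Put $f:=t\sum_e(p_e/w_e)\chi_e$ and $r:=d-Bf$.
\item If $\cost(Rr)\le\delta t$, return $f+Rr$. Otherwise set $\phi:=\phi+\eta\psi_r$.
\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:mwu}
Algorithm~\ref{alg:mwu} returns either a flow that routes $d$ at cost at most $(1+\delta)t$, or a feasible potential $\phi$ with $d^\top\phi\ge t$.
\end{lemma}
\begin{proof}
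Since $\cost(f)\le t$, a returned flow is as claimed. Suppose that no flow is returned, and consider
\[
\Gamma(\phi):=\ln\sum_e\exp(\sigma_e(\phi))-d^\top\phi/t.
\]
In each iteration, $\psi=\psi_r$ satisfies $|\sigma_e(\psi)|\le\alpha$ and $r^\top\psi>\delta t$ by~\eqref{eq:psi}. Also $\sum_ep_e\sigma_e(\psi)=(Bf)^\top\psi/t$. Using $\exp(x)\le1+x+x^2$ for $|x|\le1$ and $\ln(1+x)\le x$, we get
\begin{equation}\label{eq:drop}
\Gamma(\phi+\eta\psi)-\Gamma(\phi)=\ln\sum_ep_e\exp(\eta\sigma_e(\psi))-\frac{\eta\,d^\top\psi}{t}\le\eta^2\alpha^2-\frac{\eta\,r^\top\psi}{t}<-\frac{\delta^2}{4\alpha^2}.
\end{equation}
As $\Gamma(0)=\ln(2m)$, the final $\phi$ has $\Gamma(\phi)<0$, and so $d^\top\phi>t\Lip(\phi)$. In particular $\phi$ is not constant, and $\phi/\Lip(\phi)$ is as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ts}]
Assume $d\ne0$. We may also assume $\eps\ge1/n$, since in $O(n^2)$ rounds the whole instance can be broadcast and solved exactly. Let $\delta$ be the largest power of two that is at most $\eps/3$.

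We maintain numbers $t^-\le t^+$, a feasible potential with $d^\top\phi\ge t^-$, and a flow that routes $d$ at cost at most $(1+\delta)t^+$. By~\eqref{eq:psi} we can start with $t^+=\cost(Rd)$, $t^-=t^+/\alpha$, the potential $\psi_d/\alpha$ and the flow $Rd$. By Lemma~\ref{lem:mwu}, testing the midpoint halves $t^+-t^-$. After $\lceil\log(\alpha/\delta)\rceil$ tests we have $t^+\le(1+\delta)t^-$, so the flow costs at most $(1+\delta)^2d^\top\phi\le(1+\eps)d^\top\phi$.

In total there are $\tilde O(\alpha^2\eps^{-2})$ iterations. Each uses one product with $R$, one with $R^\top$, and $O(1)$ further rounds. Theorem~\ref{thm:routing} gives the round bound.
\end{proof}

\section{Distributed \texorpdfstring{$(1+\eps)$}{(1+eps)}-SSSP}

For supplies $b\in\R_{\ge0}^V$ define
\[
d_b:=\sum_vb(v)(\one_v-\one_s),\qquad\opt(G,b):=\sum_vb(v)\dist_G(v,s).
\]
Then $\|d_b\|_{\rm OPT}=\opt(G,b)$, as shortest paths and the feasible potential $\dist_G(\cdot,s)$ both attain this value. We first find a tree that is good on average with respect to $b$, and then one that is good for every node.

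\subsection{SSSP Algorithm}

Let $f$ route $d_b$, and orient each edge that carries flow so that $f_e>0$. Write $\outflow(x)$ and $\inflow(x)$ for the total flow leaving and entering $x$. Then $\outflow(x)=b(x)+\inflow(x)$ for $x\ne s$.

\begin{algo}[Star step on $(G,b,f)$]\label{alg:star}\leavevmode
\begin{enumerate}\itemsep0em
\item Independently, each node $x\ne s$ picks an outgoing edge $e_x$, choosing $e$ with probability $f_e/\outflow(x)$. If $\outflow(x)=0$, it picks any incident edge.
\item Color $s$ blue, and color every other node red or blue by a fair coin.
\item If $x$ is red and the other endpoint $y$ of $e_x$ is blue, then $x$ \emph{merges}: set $\bar x:=y$ and $h(x):=w_{e_x}$. For all other nodes set $\bar x:=x$ and $h(x):=0$.
\item Obtain $G'$ by contracting the edges $e_x$ of the merging nodes and deleting loops. An edge $e=xy$ becomes $\bar x\bar y$ with weight $w_e+h(x)+h(y)$. Set $b'(u):=\sum_{x:\bar x=u}b(x)$.
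\end{enumerate}
\end{algo}

The contracted edges form disjoint stars. The new weight of $xy$ is the length of the walk $\bar x,x,y,\bar y$ in $G$. Hence, if $H'$ is a connected spanning subgraph of $G'$, and $H\subseteq G$ consists of the same edges and the stars, then
\begin{equation}\label{eq:expand}
\dist_H(x,s)\le h(x)+\dist_{H'}(\bar x,s)\qquad\text{for all }x.
\end{equation}

\begin{lemma}[Star step]\label{lem:star}
$\E\big[b^\top h+\opt(G',b')\big]\le2\cost(f)-\opt(G,b)$.
\end{lemma}
\begin{proof}
Put $\lambda(x):=h(x)+\dist_{G'}(\bar x,s)$, so that $\lambda(s)=0$ and the left side is $\E[\sum_vb(v)\lambda(v)]$. For every edge $e=xy$ with $x\neq s$,
\begin{equation}\label{eq:local}
\lambda(x)\le\lambda(y)+w_e+\begin{cases}0&\text{if }e=e_x,\\2w_{e_x}&\text{otherwise.}\end{cases}
\end{equation}
Indeed, the weight of $e$ in $G'$ gives $\lambda(x)\le\lambda(y)+w_e+2h(x)$, and $h(x)\le w_{e_x}$. If $e=e_x$, then either $h(x)=0$, or $x$ merges into $y$ and $\lambda(x)=w_e+\lambda(y)$.

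\emph{Random walks.} Give each $x\ne s$ an infinite stack of independent copies of $e_x$, with $e_x$ itself on top. For $b(v)>0$, let $X_v$ be the walk that starts at $v$, leaves its $j$th visit to $x$ by the $j$th edge of that stack, and stops at $s$. Each $X_v$ is a Markov chain with transition probabilities $f_e/\outflow(x)$. It never meets a node $x\ne s$ with $\outflow(x)=0$.

For $x\ne s$, let $M_t(x)$ be the expected number of visits to $x$ before time $t$, summed over the walks with weights $b(v)$. Then $M_0=0$, and by induction
\[
M_{t+1}(x)=b(x)+\sum_{e=(y,x),\,y\ne s}M_t(y)\frac{f_e}{\outflow(y)}\le b(x)+\inflow(x)=\outflow(x).
\]
So the weighted expected number of traversals of an edge $e$ is at most $f_e$, and
\begin{equation}\label{eq:walks}
\sum_vb(v)\,\E[\len(X_v)]\le\cost(f).
\end{equation}
In particular, each walk reaches $s$ almost surely.

\emph{Loop erasure.} Erase the loops of $X_v$ to get a simple path $\pi$ from $v$ to $s$. Suppose that $\pi$ leaves $x$ by an edge other than $e_x$. The first departure of $X_v$ from $x$ used $e_x$, so that step was erased. Different nodes $x$ give different erased steps. Summing~\eqref{eq:local} along $\pi$ therefore yields
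\[
\lambda(v)\le\len(\pi)+2\big(\len(X_v)-\len(\pi)\big)\le2\len(X_v)-\dist_G(v,s).
\]
Multiply by $b(v)$, sum over $v$, and apply~\eqref{eq:walks}.
\end{proof}

\begin{algo}[Average tree for $b$ with accuracy $0<\gamma\le1$]\label{alg:avg}
Let $\tau:=\lceil\log_{4/3}(4n)\rceil$ and $\delta:=\gamma/(16\tau)$. Repeat $\tau$ times, doing nothing once a single node remains: compute a $(1+\delta)$-approximate flow for the current graph and supplies, and apply a star step. If a single node remains at the end, return the spanning tree $T$ formed by all contracted edges.
\end{algo}

\begin{lemma}[Average tree]\label{lem:avg}
With probability at least $3/5$, Algorithm~\ref{alg:avg} returns a tree $T$ with $\opt(T,b)\le(1+\gamma)\opt(G,b)$.
\end{lemma}
\begin{proof}
In each step, a node other than $s$ merges with probability at least $1/4$. So more than one node remains with probability at most $n(3/4)^\tau\le1/4$.

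Let $(G_t,b_t)$ be the instance after $t$ steps, let $h_t$ be the vector $h$ of step $t$, and put
\[
\Psi_t:=\sum_{j=1}^tb_{j-1}^\top h_j+\opt(G_t,b_t).
\]
Given the first $t-1$ steps, Lemma~\ref{lem:star} bounds the expected increase in step $t$ by $2\delta\opt(G_{t-1},b_{t-1})\le2\delta\Psi_{t-1}$. Hence $\E[\Psi_\tau]\le\exp(\gamma/8)\Psi_0\le(1+\gamma/7)\Psi_0$. By~\eqref{eq:expand} with $H'=G'$, we always have $\Psi_\tau\ge\Psi_0=\opt(G,b)$. Markov's inequality now gives $\Pr[\Psi_\tau>(1+\gamma)\Psi_0]\le1/7$.

If a tree $T$ is returned, applying~\eqref{eq:expand} to its images in $G_\tau,\dots,G_1$ gives $\opt(T,b)\le\Psi_\tau$. The total failure probability is at most $1/4+1/7<2/5$.
\end{proof}

\begin{algo}[SSSP]\label{alg:sssp}
Set $\gamma:=\eps/8$, $U:=V\setminus\{s\}$, $\est(s):=0$, and $\est(v):=\infty$ for $v\ne s$. Repeat the following while $U\ne\emptyset$, and then return the parent edges.
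\begin{enumerate}\itemsep0em
\item Let $b$ be the indicator vector of $U$. Compute a feasible $\phi$ with $\phi(s)=0$ and $d_b^\top\phi\ge(1-\gamma)\opt(G,b)$.
\item Run Algorithm~\ref{alg:avg} to get a tree $T$, and root it at $s$. If no tree is returned, skip Steps 3 and 4.
\item Each $v$ with $\dist_T(v,s)<\est(v)$ sets $\est(v):=\dist_T(v,s)$ and adopts its parent edge in $T$.
\item Remove from $U$ every $v$ with $\dist_T(v,s)\le(1+\eps)\phi(v)$.
\end{enumerate}
\end{algo}

\begin{lemma}[Correctness of SSSP]\label{lem:sssp}
Algorithm~\ref{alg:sssp} returns a $(1+\eps)$-approximate shortest path tree, and w.h.p.\ it makes $O(\log n)$ iterations.
\end{lemma}
\begin{proof}
Feasibility gives $\phi(v)\le\dist_G(v,s)$, so a removed node has $\est(v)\le(1+\eps)\dist_G(v,s)$. If $e=vu$ is the parent edge of $v$, then $\est(v)\ge w_e+\est(u)$. This holds after the step in which $v$ adopts $e$, and $\est(u)$ can only decrease later. Hence the parent edges form a tree in which $v$ has distance at most $\est(v)$ from $s$.

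Consider an iteration in which the event of Lemma~\ref{lem:avg} occurs. The gaps $\dist_T(v,s)-\phi(v)$ for $v\in U$ are nonnegative and sum to at most $2\gamma\opt(G,b)=\frac\eps4\opt(G,b)$. A node that stays in $U$ has a gap larger than $\frac{\eps}{1+\eps}\dist_T(v,s)\ge\frac\eps2\dist_G(v,s)$. So the sum $\sum_{v\in U}\dist_G(v,s)$ drops by at least half. This sum never increases, starts at $n^{O(1)}$, and is at least $1$ while $U\ne\emptyset$. Thus $O(\log n)$ such iterations suffice, and each iteration is one of them with probability at least $1/2$, whatever happened before.
\end{proof}

\subsection{Distributed implementation of SSSP}

\begin{lemma}[Rooting a tree]\label{lem:root}
Given a spanning tree $T$, every node $v$ can learn its parent edge towards $s$ and $\dist_T(v,s)$ in $2^{O(\Lambda)}$ rounds w.h.p.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:routing} to the graph $T$, and call the routing $R_T$. A demand has only one flow on a tree, so $R_T(\one_v-\one_s)$ is the unit flow along the path from $v$ to $s$. Therefore $f:=R_T\sum_v(\one_v-\one_s)$ is nonzero on every tree edge and points towards $s$. Moreover, $\psi:=R_T^\top W\sign(f)$ satisfies $\psi(v)-\psi(s)=\dist_T(v,s)$.
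\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sssp}]
A star step takes $O(1)$ rounds. To sample $e_x$, each outgoing edge $e$ draws an exponential variable of rate $f_e$, and $x$ takes the edge with the smallest value. The colors, $h$, $b'$ and the new weights each need $O(1)$ rounds. A step at most triples the largest weight, and $3^\tau=n^{O(1)}$. So every graph in Algorithm~\ref{alg:avg} is a minor of $G$ with weights in $[1,n^{O(1)}]$, and Theorem~\ref{thm:ts} applies to it.

An iteration of Algorithm~\ref{alg:sssp} thus makes $O(\log n)$ calls to Theorem~\ref{thm:ts} with accuracy $\Omega(\eps/\log n)$, and one call to Lemma~\ref{lem:root}. By Lemma~\ref{lem:sssp}, the total is $\eps^{-2}2^{O(\Lambda)}$ rounds w.h.p. A last call to Lemma~\ref{lem:root} gives the distances in the output tree.
\end{proof}

\appendix
\section{Deferred details on word size}\label{sec:bits}

We check that $O(\log n)$-bit messages suffice when the inputs are fixed-point numbers of that length.

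\textbf{Routing.} Ranks are random $O(\log n)$-bit integers, with ties broken by ID. They are distinct w.h.p., and their order is then uniform. The recurrences~\eqref{eq:z} and~\eqref{eq:y} use additions and at most $L$ nested divisions by the power of two $\rho$. Fully expanded, $y_0(v)$ has coefficients of total absolute value at most $2L\Delta_L$. Since $\rho^L\le\Delta_L=n^{O(1)}$, products with $R$ and $R^\top$ are computed exactly.

\textbf{Transshipment.} Round $\alpha$ up to a power of two. The only inexact quantity in Algorithm~\ref{alg:mwu} is then $f$. Subtracting $\max_e\sigma_e(\phi)$ before exponentiating, we can compute with $O(\log n)$ bits a flow $\tilde f$ with $\cost(\tilde f)\le t$ and $\cost(f-\tilde f)\le\delta t/(8\alpha)$. Use $\tilde f$ in place of $f$. A returned flow still routes $d$ exactly at cost at most $(1+\delta)t$. The bound~\eqref{eq:drop} worsens by at most $\eta\delta/8=\delta^2/(16\alpha^2)$, which the number of iterations allows for. The returned potential is stored exactly as a fraction.

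\textbf{SSSP.} With $O(\log n)$-bit exponential variables, the sampled edges agree w.h.p.\ with those of the ideal process. So the probability in Lemma~\ref{lem:avg} stays above the $1/2$ used in Lemma~\ref{lem:sssp}. The correctness of the output does not depend on this probability.

\end{document}
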